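\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calI}{{\mathcal I}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

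\begin{document}

\title[Hardy kernel matrices with optimal weight]{Trace asymptotics and spectra of Hardy kernel matrices: the optimal weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare Hardy kernel matrices with the associated Wiener--Hopf operators for bounded real symbols that are integrable with the weight $\log\log\abs{t}$. We show that the matrix is bounded, and we identify its essential spectrum and, for symbols tending to zero, its absolutely continuous part. We also refine the formula for the spectral density: the traces of smooth functions of the two truncated operators differ by a constant plus $o(1)$. The weight is optimal for boundedness and for the trace asymptotics. Its sufficiency relies on a recent preprint establishing a zero-free half-plane for the zeta function. The classical zero-free region gives the same results with the weight $(\log\abs{t})^\delta$, $\delta>2/3$.
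\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi\in L^1(\bbR)$ be real-valued, and put
$$
k(x,y)=\frac1{\sqrt{xy}}\,\widehat\varphi\bigl(\log\tfrac xy\bigr),
\qquad
\widehat\varphi(u)=\frac1{2\pi}\int_{\bbR}\varphi(t)e^{-itu}dt .
$$
The function $k$ is Hermitian and homogeneous of degree $-1$. Following Pushnitski \cite{P}, we call it the \emph{Hardy kernel} with the \emph{symbol} $\varphi$. It defines the matrices
$$
K(\varphi)=\{k(n,m)\}_{n,m=1}^\infty,\qquad K_N(\varphi)=\{k(n,m)\}_{n,m=1}^N
$$
acting in $\ell^2(\bbN)$ and $\bbC^N$. It also defines integral operators $T(\varphi)$ in $L^2(1,\infty)$ and $T_N(\varphi)$ in $L^2(1,N)$. In the variable $u=\log x$ these are Wiener--Hopf operators, about which much is known. We ask how much of this knowledge carries over to the matrices.

Two answers were given in \cite{P}. The first, \cite[Theorem 2.1]{P}, is the spectral density formula
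\begin{equation}\label{eq:density}
\Tr g(K_N(\varphi))=\frac{\log N}{2\pi}\int_\bbR g(\varphi(t))dt+o(\log N)
\end{equation}
for Lipschitz $g$ with $g(0)=0$. The second, \cite[Theorem 2.2]{P}, concerns bounded symbols $\varphi\geq0$ such that
\begin{equation}\label{eq:old}
\int_\bbR\abs{\varphi(t)}(\log(2+\abs t))^\delta dt<\infty\quad\text{for some }\delta>2 .
\end{equation}
For these, $K(\varphi)$ is bounded and has the same essential spectrum and the same absolutely continuous (a.c.) part as $T(\varphi)$. The optimal condition for boundedness was left there as an open question.

We show that the critical weight is the iterated logarithm. For bounded real symbols, of arbitrary sign and integrable with the weight $\log\log\abs t$, we prove that:
\begin{itemize}
\item
the difference $\Tr g(K_N(\varphi))-\Tr g(T_N(\varphi))$ converges for smooth $g$, so that second order Szeg\H{o} theorems pass from $T_N(\varphi)$ to $K_N(\varphi)$;
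\item
$K(\varphi)$ is bounded and has the same essential spectrum as $T(\varphi)$;
\item
the a.c. part of $K(\varphi)$ is unitarily equivalent to $T(\varphi)$ if $\varphi$ tends to zero at infinity, or if \eqref{eq:old} holds with $\log\log$ in place of $\log$.
\end{itemize}
The first two statements fail for every monotone weight of smaller order. The dependence of these results on the zeros of the zeta function is spelled out in Section~\ref{sec.main}.

Let us comment on earlier work. For polynomials $g$ and under \eqref{eq:old}, the above difference of traces was shown to be $O(1)$ in the proof of \cite[Lemma 5.4]{P}. We know of no improvement of \eqref{eq:old} or of \eqref{eq:density} for general symbols. A special family of kernels is analysed in detail in \cite{BPP}, and matrices of this type are studied from the viewpoint of the Toeplitz algebra in \cite{BS}. For $\varphi\geq0$, the boundedness of $K(\varphi)$ is a weighted embedding, on the critical line, of the Hardy space of Dirichlet series. The case of a bounded interval is the local embedding theorem \cite{M,HLS}. Olsen and Saksman \cite{OS} derived that theorem from the splitting of $\zeta(1+it)$ into its pole and a smooth remainder, which is also our starting point. Work on determinants of the Hilbert matrix is mentioned in Section~\ref{sec.exa}.

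\section{Main results}\label{sec.main}

Throughout the paper, $w$ is one of the weights
\begin{align}
w(t)&=(\log(16+\abs t))^\delta,\qquad 2/3<\delta<1,\label{eq:w1}\\
w(t)&=\log\log(16+\abs t).\label{eq:w2}
\end{align}
The only deep fact about them that we use is the following: there is $c>0$ such that, for all large $X$,
\begin{equation}\label{eq:Z}
\zeta(\sigma+it)\neq0\quad\text{if}\quad \sigma\geq1-c\,\frac{\log\log X}{w(X)},\quad \abs t\leq X .
\end{equation}
For \eqref{eq:w1} this follows from the Vinogradov--Korobov zero-free region, whose width is $c(\log X)^{-2/3}(\log\log X)^{-1/3}$; see \cite[Section 6.19]{Ti}. For \eqref{eq:w2} it says that $\zeta$ has no zeros in some half-plane $\Re s>\sigma_0$ with $\sigma_0<1$. This is proved, with $\sigma_0=7/8$, in the recent preprint \cite{QRH}. Theorems~\ref{thm.a} and \ref{thm.b} for the weight \eqref{eq:w2} rest on that result. The same theorems for the weight \eqref{eq:w1}, and Theorem~\ref{thm.c}, are independent of it.

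Our assumption on the symbol is
\begin{equation}\label{eq:main}
\varphi=\overline\varphi\in L^\infty(\bbR),\qquad \calI:=\int_\bbR\abs{\varphi(t)}w(t)dt<\infty .
\end{equation}
The first result refines \eqref{eq:density}. It requires no smoothness of the symbol.

\begin{theorem}\label{thm.a}
Assume \eqref{eq:main}, and let $g\in C^4(\bbR)$, $g(0)=0$. Then the limit
$$
\Delta(\varphi;g)=\lim_{N\to\infty}\bigl(\Tr g(K_N(\varphi))-\Tr g(T_N(\varphi))\bigr)
$$
exists and is finite. If $\varphi\geq0$, it suffices to assume $g\in C^2(\bbR)$, $g(0)=0$.
\end{theorem}

For polynomials $g$ the limit is given by \eqref{eq:limit} below, and it extends to all $g$ by continuity. The second result concerns the infinite matrix.

\begin{theorem}\label{thm.b}
Assume \eqref{eq:main}, with $\varphi$ not identically zero.
\begin{enumerate}[\rm (i)]
\item
$K(\varphi)$ is bounded, and $\norm{K(\varphi)}\leq C(\norm{\varphi}_{L^\infty}+\calI)$, where $C$ depends only on $w$. If $\varphi\geq0$, then $\Ker K(\varphi)=\{0\}$.
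\item
The essential spectra of $K(\varphi)$ and $T(\varphi)$ both equal $[\essinf\varphi,\esssup\varphi]$.
\item
The a.c. part of $K(\varphi)$ is unitarily equivalent to $T(\varphi)$, provided that either $\varphi(t)\to0$ as $\abs t\to\infty$, or
\begin{equation}\label{eq:strong}
\int_\bbR\abs{\varphi(t)}w(t)^\alpha dt<\infty\quad\text{for some }\alpha>2 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark*}
\begin{enumerate}[1.]
\item
Already the weight \eqref{eq:w1} extends \cite[Theorem 2.2]{P}. The sign condition is removed, and $\delta>2$ in \eqref{eq:old} becomes $\delta>2/3$. The one exception is the a.c. part for symbols not tending to zero, where it becomes $\delta>4/3$.
\item
The condition $\varphi\in L^\infty$ is necessary for the boundedness of $K(\varphi)$. To see this, apply \eqref{eq:density} to a function $g\geq0$ vanishing exactly on $[-\norm{K(\varphi)},\norm{K(\varphi)}]$.
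\item
Under \eqref{eq:main} alone, we prove (iii) outside the interval between the essential lower and upper limits of $\varphi$ at infinity. We do not know whether \eqref{eq:strong} is needed inside this interval.
\end{enumerate}
\end{remark*}

The third result shows that the weight \eqref{eq:w2} cannot be improved.

\begin{theorem}\label{thm.c}
Let $v\geq1$ be an even function, non-decreasing on $[0,\infty)$, such that
$$
\liminf_{t\to\infty}\frac{v(t)}{\log\log t}=0 .
$$
Then there is a continuous symbol $\varphi\geq0$, tending to zero at infinity, such that $\int_\bbR\varphi(t)v(t)dt<\infty$, while
$$
\norm{K_N(\varphi)}\to\infty\quad\text{and}\quad \Tr K_N(\varphi)^2-\Tr T_N(\varphi)^2\to\infty\qquad(N\to\infty).
$$
\end{theorem}

Together with Theorem~\ref{thm.b}, this settles the boundedness question of \cite{P} among conditions of the form \eqref{eq:main} with monotone weights. It does not describe all bounded matrices $K(\varphi)$. For instance, by the local embedding theorem, $\sum_j\norm{\varphi}_{L^\infty(j,j+1)}<\infty$ is also sufficient.

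\section{Examples}\label{sec.exa}

The symbols in the first three examples decay rapidly, so the weight \eqref{eq:w1} is enough for them.

\begin{example}
Let $\varphi$ be a real Schwartz function and $g\in C^\infty(\bbR)$, $g(0)=0$. Widom \cite{W} (see also \cite[Section 4]{LSS}) proved that
$$
\Tr g(T_N(\varphi))=\frac{\log N}{2\pi}\int_\bbR g(\varphi(t))dt+\frac1{4\pi^2}\iint_{\bbR^2}\frac{U(\varphi(s),\varphi(t))}{(s-t)^2}\,ds\,dt+o(1),
$$
where
$$
U(a,b)=\int_0^1\frac{g((1-\kappa)a+\kappa b)-(1-\kappa)g(a)-\kappa g(b)}{\kappa(1-\kappa)}\,d\kappa .
$$
By Theorem~\ref{thm.a}, the same formula holds for $K_N(\varphi)$ with $\Delta(\varphi;g)$ added to the right hand side. This is the strong Szeg\H{o} theorem for Hardy kernel matrices. For the Hilbert matrix, where $k(x,y)=1/(x+y)$ and $\varphi(t)=\pi/\cosh\pi t$, it gives
$$
\log\det(I-zK_N(\varphi))=\frac{\log N}{2\pi}\int_\bbR\log(1-z\varphi(t))dt+C(z)+o(1),\qquad z<1/\pi .
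$$
Formulas of this type with the remainder $O(1)$, for a family of generalised Hilbert matrices, are proved in \cite{O,GK}.
\end{example}

\begin{example}
Let $\varphi=\pi\chi_{(-1,1)}$, so that $\widehat\varphi(u)=u^{-1}\sin u$, and let $0<\lambda<\pi$. By the theorem of Landau and Widom \cite{LW}, the number of eigenvalues of $T_N(\varphi)$ above $\lambda$ is
$$
\frac1\pi\log N+\frac1{\pi^2}\log\Bigl(\frac{\pi-\lambda}{\lambda}\Bigr)\log\log N+o(\log\log N).
$$
The same is true of $K_N(\varphi)$. Indeed, apply Theorem~\ref{thm.a} to smooth functions lying between $\chi_{(\lambda,\infty)}$ and $\chi_{(\lambda\pm\varepsilon,\infty)}$, and then let $\varepsilon\to0$.
\end{example}

\begin{example}
The kernel $k(x,y)=i(y-x)/(x+y)^2$ has the sign-changing symbol $\varphi(t)=2\pi t/\cosh\pi t$. By Theorem~\ref{thm.b}, the a.c. spectrum of $K(\varphi)$ is $[-\max\varphi,\max\varphi]$, with multiplicity one.
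\end{example}

\begin{example}
Let $\varphi(t)=1/\bigl(x\log x\,(\log\log x)^3\bigr)$, where $x=16+\abs t$. The integral in \eqref{eq:old} diverges for every $\delta>0$. Theorems~\ref{thm.a} and \ref{thm.b} apply with the weight \eqref{eq:w2}.
\end{example}

\section{Notation and the plan of the proofs}

We drop $\varphi$ from the notation and identify bounded functions with multiplication operators in $L^2(\bbR)$. The trace class and the Hilbert--Schmidt class are $\bS_1$ and $\bS_2$, with the norms $\norm{\cdot}_1$ and $\norm{\cdot}_2$. Let $\psi=\abs\varphi^{1/2}$, and let $S=1$ where $\varphi\geq0$ and $S=-1$ elsewhere. For $u\in\bbR$ put
$$
e_u(t)=(2\pi)^{-1/2}\psi(t)e^{itu},\qquad E_u=\jap{\cdot,e_u}e_u .
$$
We use the factorisations of \cite{P}, in slightly different notation. For $f\in L^2(\bbR)$ let
$$
(Af)_n=n^{-1/2}\jap{f,e_{\log n}},\quad n\in\bbN,\qquad (Bf)(x)=x^{-1/2}\jap{f,e_{\log x}},\quad x>1 .
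$$
Restricting to $n\leq N$ and $x<N$, we get Hilbert--Schmidt operators $A_N$ and $B_N$, and
\begin{equation}\label{eq:fact}
K_N=A_NSA_N^*,\qquad T_N=B_NSB_N^* .
\end{equation}
We have $B=V\psi$, where $(Vf)(x)=(2\pi x)^{-1/2}\int f(t)x^{-it}dt$. By Plancherel's theorem, $VV^*=I$ and $\Pi=V^*V$ is the Riesz projection. Thus
$$
\norm{B}^2\leq\norm{\varphi}_{L^\infty},\qquad T=BSB^*=V\varphi V^*,\qquad G^0:=B^*B=\psi\Pi\psi .
$$
Next, set $G_N=A_N^*A_N$, $G_N^0=B_N^*B_N$ and $D_N=G_N-G_N^0$. Then
\begin{equation}\label{eq:DN}
G_N^0=\int_0^{\log N}E_u\,du,\qquad D_N=\int_{[0,\log N]}E_u\,d\nu(u),\qquad \nu=\sum_{n\geq1}\frac1n\delta_{\log n}-du .
\end{equation}
Hence $D_N$ has the integral kernel $\frac1{2\pi}\psi(t)Z_N(s-t)\psi(s)$, where, for real $x\geq1$,
$$
Z_x(\tau)=\int_{[0,\log x]}e^{-i\tau u}d\nu(u)=\sum_{n\leq x}n^{-1-i\tau}-\frac{1-x^{-i\tau}}{i\tau}.
$$
With $\gamma$ denoting Euler's constant, we have $r(u):=\nu([0,u])-\gamma=O(e^{-u})$. Integration by parts therefore gives, for $x'\geq x\geq1$,
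\begin{equation}\label{eq:tail}
\abs{Z_{x'}(\tau)-Z_x(\tau)}\leq C\frac{1+\abs\tau}{x},\qquad
\abs{Z'_{x'}(\tau)-Z'_x(\tau)}\leq C\frac{(1+\abs\tau)(1+\log x)}{x}.
\end{equation}
In particular, $Z_x$ converges locally uniformly, as $x\to\infty$, to the smooth function $Z(\tau)=\zeta(1+i\tau)-1/(i\tau)$.

The proofs in \cite{P} rest on a trace norm bound for $D_N$. We work instead with the Hilbert--Schmidt norm. In Section~\ref{sec.hs} we approximate $Z_N$ by sums over integers free of large prime factors. The mean square of such a sum against $\abs\varphi$ is controlled by $\norm{A_N}$, and $\norm{A_N}$ is in turn controlled by $\norm{D_N}_2$. This leads to a quadratic inequality for $\norm{D_N}_2$.

It then remains to do without the trace norm. For Theorem~\ref{thm.a} we expand the trace to second order in $D_N$, as in Koplienko's work \cite{Ko} on Hilbert--Schmidt perturbations. The linear term is the integral of a Lipschitz function against $\nu$, and so it converges. For Theorem~\ref{thm.b} we use scattering theory in two Hilbert spaces. Localisation in the spectral parameter provides a second Hilbert--Schmidt factor.

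\section{The Hilbert--Schmidt estimate}\label{sec.hs}

By \eqref{eq:Z}, we can fix $c_0>0$ with the following property. For all large $X$, the number $\eta=c_0\log\log X/w(X)$ is at most $1/8$, and $\zeta(s)\neq0$ for $\Re s\geq1-2\eta$, $\abs{\Im s}\leq3X$. Put
$$
\ell=\log X,\qquad y=y(X)=\exp(10\,w(X)/c_0).
$$
For large $X$ we then have
$$
\eta\geq1/\ell,\qquad y^\eta=\ell^{10},\qquad \ell^{80}\leq y\leq X^{1/4}.
$$
The letters $p,q$ denote primes, and $P^+(n)$ is the largest prime factor of $n$, with $P^+(1)=1$.

Approximations like the next one are well known. They go back to Littlewood's conditional bound for $\zeta(1+it)$ (see \cite[Chapter XIV]{Ti}), and versions for character sums and zeta sums are in \cite{GS,DZZ}. We prove the form that we need.

\begin{lemma}\label{lma.smooth}
For all large $X$, all $\tau$ with $y\leq\abs\tau\leq X$ and all $1\leq x\leq X$,
$$
\biggl|\sum_{n\leq x,\ P^+(n)>y}n^{-1-i\tau}\biggr|\leq\frac{C}{\log X}.
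$$
\end{lemma}

\begin{proof}
First let $y\leq x\leq X$, and put $U=\ell^{10}$ and $b=1+1/\log x$. By Perron's formula \cite[Corollary 5.3]{MV},
$$
\sum_{n\leq x}\Lambda(n)n^{-i\tau}=-\frac1{2\pi i}\int_{b-iU}^{b+iU}\frac{\zeta'}{\zeta}(s+i\tau)\frac{x^s}{s}\,ds+O(\ell+x\ell^2/U).
$$
In the rectangle $1-\eta\leq\Re s\leq b$, $\abs{\Im s}\leq U$, the point $z=s+i\tau$ satisfies $1\leq\abs{\Im z}\leq2X$. By \cite[Lemma 12.1 and Theorem 10.13]{MV}, $\zeta'(z)/\zeta(z)$ equals $O(\ell)$ plus the sum of $1/(z-\rho)$ over the $O(\ell)$ zeros $\rho$ with $\abs{\Im(z-\rho)}\leq1$. Each of these zeros is at distance at least $\eta$ from $z$. So $\zeta'/\zeta$ is analytic and $O(\ell^2)$ at these points.

Move the contour to $\Re s=1-\eta$. The vertical side contributes $O(x^{1-\eta}\ell^2\log U)$, and the horizontal sides contribute $O(x\ell^2/U)$. Higher prime powers contribute $O(\sqrt x)$ to the sum. Since $x^\eta\geq\ell^{10}$ and $x\geq\ell^{80}$, we obtain
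$$
\sum_{p\leq x}p^{-i\tau}\log p=O(x\ell^{-7}),\qquad y\leq x\leq X .
$$
By partial summation, $\sum_{x_1<p\leq x_2}p^{-1-i\tau}=O(\ell^{-6})$ whenever $y\leq x_1\leq x_2\leq X$.

Now write each $n$ in the statement as $n=mp$ with $p=P^+(n)$. For fixed $m$, the prime $p$ runs through the range $\max\{y,P^+(m)-1\}<p\leq x/m$. Hence the whole sum is $O\bigl(\ell^{-6}\sum_{m\leq X}1/m\bigr)=O(\ell^{-5})$.
\end{proof}

The next lemma is the main estimate of the paper. Passing from a Dirichlet polynomial to the kernel $Z_N$ is the duality underlying the Hal\'asz--Montgomery method; see \cite[Chapter 7]{M}.

\begin{lemma}\label{lma.hs}
Assume \eqref{eq:main}. Then $A$ is bounded, with $\norm A^2\leq C(\norm\varphi_{L^\infty}+\calI)$. The operator $D=A^*A-B^*B$ is Hilbert--Schmidt, its kernel is $\frac1{2\pi}\psi(t)Z(s-t)\psi(s)$, and $\norm{D_N-D}_2\to0$.
\end{lemma}

\begin{proof}
Fix $t\in\bbR$ and $N\in\bbN$. Let $X=\max\{2\abs t,X_0\}$, where $X_0$ is a large constant, so that $\log y\leq Cw(t)$. Put
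$$
\calN_1=\{n\leq\min\{N,y\}\},\qquad \calN_2=\{n\leq\min\{N,X\}:P^+(n)\leq y\},
$$
and $\Sigma_j(\tau)=\sum_{n\in\calN_j}n^{-1-i\tau}$. We claim that
\begin{equation}\label{eq:ZN}
\abs{Z_N(\tau)}\leq C+\abs{\Sigma_1(\tau)}+\abs{\Sigma_2(\tau)},\qquad\abs\tau\leq X .
\end{equation}
For $\abs\tau\leq1$, use \eqref{eq:tail} with $x=1$. For $1\leq\abs\tau\leq y$, the same estimate gives
$$
Z_N=Z_{\min\{N,y\}}+O(1)=\Sigma_1+O(1).
$$
For $y\leq\abs\tau\leq X$, combining it with Lemma~\ref{lma.smooth} gives
$$
Z_N=Z_{\min\{N,X\}}+O(1)=\Sigma_2+O(1).
$$
This proves \eqref{eq:ZN}.

Let $a\in\bbC^N$ have the entries $a_n=n^{-1/2-it}$ for $n\in\calN_j$, and zero otherwise. By Mertens' theorem,
$$
\norm a^2\leq\prod_{p\leq y}(1-1/p)^{-1}\leq C\log y\leq Cw(t).
$$
Moreover, $\psi(s)\overline{\Sigma_j(s-t)}=\sqrt{2\pi}\,(A_N^*a)(s)$. Therefore \eqref{eq:ZN} implies
\begin{equation}\label{eq:inner}
\int_{\abs s\leq\abs t}\abs{\varphi(s)}\abs{Z_N(s-t)}^2ds\leq C\bigl(\calI+\norm{A_N}^2w(t)\bigr).
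\end{equation}
Multiply by $\abs{\varphi(t)}$ and integrate. As $\abs{Z_N}$ is even and $w\geq1$, we get
$$
\norm{D_N}_2^2\leq C\calI\bigl(\calI+\norm{A_N}^2\bigr).
$$
On the other hand,
\begin{equation}\label{eq:AN}
\norm{A_N}^2=\norm{G_N^0+D_N}\leq\norm\varphi_{L^\infty}+\norm{D_N}_2 .
\end{equation}
Since $\norm{D_N}_2$ is finite, these two inequalities show that $\norm{D_N}_2$ and $\norm{A_N}^2$ are at most $C(\norm\varphi_{L^\infty}+\calI)$, uniformly in $N$. Hence $A$ is bounded, and $G_N\to A^*A$, $G_N^0\to G^0$ strongly.

Now the left hand side of \eqref{eq:inner} is at most $C(\varphi)w(t)$ for all $N$, and the same holds with $Z$ in place of $Z_N$. For each fixed $t$,
$$
\int_{\abs s\leq\abs t}\abs{\varphi(s)}\abs{Z_N(s-t)-Z(s-t)}^2ds\to0,\qquad N\to\infty .
$$
By dominated convergence in $t$, the kernels of $D_N$ converge in $L^2(\bbR^2)$ to the stated kernel. The limit operator must be the strong limit $D$.
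\end{proof}

\section{Proof of Theorem~\ref{thm.a}}

In the next two lemmas we assume only that $\varphi\in L^1\cap L^\infty$ is real. Fix $M\geq\norm\varphi_{L^\infty}$. Let $\norm g_*$ be the norm of $g$ in $C^4[-M,M]$, or in $C^2[-M,M]$ if $\varphi\geq0$. Constants may depend on $M$ and $\varphi$, but not on $g$ or $N$.

Let $g(\lambda)=\sum_{m\geq1}g_m\lambda^m$ be a polynomial. For an operator $G$ with $0\leq G\leq M$ and for $Y_1,Y_2\in\bS_2$, define
$$
Q_g(G;Y_1,Y_2)=\sum_{m\geq2}mg_m\sum_{i+j=m-2}\Tr\bigl((SG)^iSY_1(SG)^jSY_2\bigr).
$$
If $Y_2\in\bS_1$, this is the derivative of $G\mapsto\Tr(g'(SG)SY_2)$ in the direction $Y_1$.

\begin{lemma}\label{lma.Q}
We have $\norm{g'(SG)S}\leq C\norm g_*$ and
$$
\abs{Q_g(G;Y_1,Y_2)}\leq C\norm g_*\norm{Y_1}_2\norm{Y_2}_2 .
$$
\end{lemma}

\begin{proof}
Consider the polynomial
$$
F(\lambda,\mu)=\sum_{m\geq2}mg_m\sum_{i+j=m-2}\lambda^i\mu^j=\int_0^1g''(\kappa\lambda+(1-\kappa)\mu)\,d\kappa .
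$$
Left and right multiplications by a bounded self-adjoint operator are commuting self-adjoint operators on $\bS_2$. If $\varphi\geq0$, then $S=I$. The spectral theorem for the two multiplications by $G$ then bounds $\abs{Q_g}$ by $\sup_{[0,M]^2}\abs F\,\norm{Y_1}_2\norm{Y_2}_2$. The bound for $g'(G)$ is clear.

In general, put $\Gamma=G^{1/2}$ and $H=\Gamma S\Gamma$. Then $H=H^*$, $\norm H\leq M$, and
$$
(SG)^iS=S\Gamma H^{i-1}\Gamma S,\qquad i\geq1 .
$$
Thus $g'(SG)S=g'(0)S+S\Gamma F(H,0)\Gamma S$, which gives the first bound. For the second, write
$$
F(\lambda,\mu)=F(0,0)+\lambda F_1(\lambda)+\mu F_1(\mu)+\lambda\mu F_2(\lambda,\mu).
$$
By the integral formula for $F$, the polynomials $F_1$ and $F_2$ are bounded by $C\norm g_*$ for $\abs\lambda,\abs\mu\leq M$. The first three terms contribute
$$
F(0,0)\Tr(SY_1SY_2)+\Tr\bigl(S\Gamma F_1(H)\Gamma SY_1SY_2\bigr)+\Tr\bigl(SY_1S\Gamma F_1(H)\Gamma SY_2\bigr)
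$$
to $Q_g$. The last term contributes $\Tr\bigl((F_2(H_{\rm l},H_{\rm r})\widetilde Y_1)\widetilde Y_2\bigr)$. Here $\widetilde Y_j=\Gamma SY_jS\Gamma$, and $H_{\rm l}$, $H_{\rm r}$ are the left and right multiplications by $H$. Each contribution obeys the required bound.
\end{proof}

\begin{lemma}\label{lma.lin}
For a polynomial $g$, the function $h(u)=\jap{g'(SG^0)Se_u,e_u}$ is Lipschitz. Moreover, $\abs{\Tr(g'(SG_N^0)SD_N)}\leq C\norm g_*$, and
$$
\lim_{N\to\infty}\Tr\bigl(g'(SG_N^0)SD_N\bigr)=\gamma h(0)-\int_0^\infty h'(u)r(u)\,du .
$$
\end{lemma}

\begin{proof}
Let $L=\log N$ and $h_N(u)=\jap{g'(SG_N^0)Se_u,e_u}$. Multiplication by $e^{itu}$ is unitary, commutes with $S$ and maps $e_v$ to $e_{v+u}$. By \eqref{eq:DN}, it follows that
$$
h_N(u)=\Tr\bigl(g'(SG^{(u)})SE_0\bigr),\qquad G^{(u)}=\int_{-u}^{L-u}E_v\,dv,\qquad 0\leq G^{(u)}\leq M .
$$
The map $v\mapsto E_v$ is continuous in $\bS_2$ and has constant norm. Hence
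$$
h_N'(u)=Q_g\bigl(G^{(u)};E_{-u}-E_{L-u},E_0\bigr),
$$
and Lemma~\ref{lma.Q} gives $\abs{h_N}+\abs{h_N'}\leq C\norm g_*$ on $\bbR$. By \eqref{eq:DN} and integration by parts,
$$
\Tr\bigl(g'(SG_N^0)SD_N\bigr)=\int_{[0,L]}h_N\,d\nu=\gamma h_N(0)+h_N(L)r(L)-\int_0^Lh_N'(u)r(u)\,du .
$$
Since $r(u)=O(e^{-u})$, the bound follows. As $G_N^0\to G^0$ strongly, $h_N\to h$ pointwise. Therefore $h$ is Lipschitz and $h_N'\to h'$ weak-$*$ in $L^\infty$, which gives the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.a}]
By Lemma~\ref{lma.hs}, we may take $M\geq\max\{\norm A^2,\norm\varphi_{L^\infty}\}$. Denote $\Delta_N(g)=\Tr g(K_N)-\Tr g(T_N)$.

First let $g$ be a polynomial with $g(0)=0$. For $0\leq\kappa\leq1$, the trace class operator $G_N^0+\kappa D_N$ is a convex combination of $G_N^0$ and $G_N$, so it lies between $0$ and $M$. Put $\Phi(\kappa)=\Tr g(S(G_N^0+\kappa D_N))$. By \eqref{eq:fact} and the cyclicity of the trace, $\Delta_N(g)=\Phi(1)-\Phi(0)$. Taylor's formula gives
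\begin{equation}\label{eq:taylor}
\Delta_N(g)=\Tr\bigl(g'(SG_N^0)SD_N\bigr)+\int_0^1(1-\kappa)\,Q_g(G_N^0+\kappa D_N;D_N,D_N)\,d\kappa .
\end{equation}
By Lemmas~\ref{lma.hs}, \ref{lma.Q} and \ref{lma.lin},
\begin{equation}\label{eq:unif}
\abs{\Delta_N(g)}\leq C\norm g_*\quad\text{for all }N .
\end{equation}
Further, $G_N^0+\kappa D_N\to G^0+\kappa D$ strongly and $D_N\to D$ in $\bS_2$. So each factor $(S(G_N^0+\kappa D_N))^iSD_N$ converges in $\bS_2$. By dominated convergence in $\kappa$, we find that $\Delta_N(g)$ converges to
\begin{equation}\label{eq:limit}
\Delta(\varphi;g)=\gamma h(0)-\int_0^\infty h'(u)r(u)\,du+\int_0^1(1-\kappa)\,Q_g(G^0+\kappa D;D,D)\,d\kappa .
\end{equation}

Finally, $K_N$ and $T_N$ are trace class operators with spectra in $[-M,M]$. For fixed $N$, the functional $\Delta_N$ is therefore continuous in the norm $\norm\cdot_*$ on functions vanishing at zero. Polynomials are dense in this space, so \eqref{eq:unif} holds for all $g$ in the theorem. The uniform bound and the convergence on a dense set imply convergence for all such $g$.
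\end{proof}

\section{Proof of Theorem~\ref{thm.b}}

We first collect the known facts that we use. For a bounded self-adjoint operator $H$, let $P_{\rm ac}(H)$ be the projection onto its a.c. subspace, and let $m_H$ be the multiplicity function of its a.c. part.

The operator $T$ is unitarily equivalent to a Toeplitz operator with a non-constant real symbol. Hence its spectrum is $[\essinf\varphi,\esssup\varphi]$ \cite{HW} and is purely a.c. \cite{R1}. For a.e. $\lambda$ in this interval, $m_T(\lambda)=\infty$ unless $\{\varphi>\lambda\}$ is a finite union of intervals, up to a null set \cite{I,R2}. Let
$$
\lambda_+=\lim_{R\to\infty}\esssup_{\abs t>R}\varphi(t)\geq0,\qquad
\lambda_-=\lim_{R\to\infty}\essinf_{\abs t>R}\varphi(t)\leq0 .
$$
For $0<\lambda<\lambda_+$, the set $\{\varphi>\lambda\}$ has finite measure and is essentially unbounded. For $\lambda_-<\lambda<0$, the same is true of its complement. Consequently,
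\begin{equation}\label{eq:infmult}
m_T=\infty\quad\text{a.e. on }(\lambda_-,\lambda_+).
\end{equation}

Next, let $H_1$, $H_2$ be bounded self-adjoint operators, possibly in different spaces, and let $J$ be bounded. Pearson's theorem \cite[Theorem XI.7]{RS} states that the wave operator
$$
W(H_2,H_1;J)=\slim_{\tau\to+\infty}e^{i\tau H_2}Je^{-i\tau H_1}P_{\rm ac}(H_1)
$$
exists if $H_2J-JH_1\in\bS_1$. We use wave operators through the following standard observation.

\begin{lemma}\label{lma.wave}
Suppose that $W=W(H_2,H_1;J)$ exists and that $J^*J-\phi(H_1)$ is compact for some continuous $\phi\geq0$. Then $m_{H_1}\leq m_{H_2}$ a.e. on $\{\phi>0\}$.
\end{lemma}

\begin{proof}
Since $e^{-i\tau H_1}P_{\rm ac}(H_1)\to0$ weakly, $W^*W=\phi(H_1)P_{\rm ac}(H_1)$. Also $H_2W=WH_1$. The partial isometry in the polar decomposition of $W$ therefore identifies the a.c. part of $H_1$ on $\{\phi>0\}$ with a part of $H_2$.
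\end{proof}

Lastly, we need a simple criterion.
\begin{itemize}
\item[$(*)$]
An integral operator from $L^2(-R,R)$ to $L^2(\bbR)$ is trace class if its kernel satisfies $\abs{\omega(t,s)}+\abs{\partial_s\omega(t,s)}\leq C\psi(t)$.
\end{itemize}
Indeed, the adjoint is Hilbert--Schmidt as a map into the Sobolev space $H^1(-R,R)$, and the embedding of this space into $L^2(-R,R)$ is Hilbert--Schmidt.

By Lemma~\ref{lma.hs}, $K=ASA^*$ is bounded and $G:=A^*A=G^0+D$. We take $J=ASB^*$. Direct calculation gives
\begin{equation}\label{eq:J}
\begin{gathered}
KJ-JT=ASDSB^*,\\
J^*J=T^2+BSDSB^*,\qquad JJ^*=K^2-ASDSA^* .
\end{gathered}
\end{equation}

\begin{lemma}\label{lma.out}
Assume \eqref{eq:main}. Then $m_K=m_T$ a.e. on $\bbR\setminus[\lambda_-,\lambda_+]$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a compact interval disjoint from $[\lambda_-,\lambda_+]$. Let $f$ be a continuous function, positive in the interior of $\Omega$ and zero elsewhere. Let $\chi$ be the indicator function of $\{\abs t>R\}$. We choose $R$ so large that $\Omega$ does not meet the interval $[\essinf\chi\varphi,\esssup\chi\varphi]$, which contains $0$. Let $\beta$ be a real Lipschitz function equal to $0$ for $\abs t\leq R$ and to $1$ for $\abs t\geq R+1$. We claim that
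\begin{equation}\label{eq:loc}
\beta A^*f(K)\in\bS_2,\qquad \beta B^*f(T)\in\bS_2 .
\end{equation}

The commutator $[\beta,G^0]$ has the kernel
$$
\frac i{2\pi}\,\psi(t)\frac{\beta(t)-\beta(s)}{t-s}\psi(s),
$$
so it is Hilbert--Schmidt. Put $Y=\chi G^0S\chi$. As $\beta=\chi\beta$ and $D\in\bS_2$, we have, modulo $\bS_2$,
$$
\beta A^*K=\chi\beta GSA^*\equiv\chi\beta G^0SA^*\equiv Y\beta A^* .
$$
The non-zero spectrum of $Y=(\chi B^*)(BS\chi)$ is that of $BS\chi B^*=T(\chi\varphi)$. So there is a circle surrounding $\Omega$ that has the spectrum of $Y$ in its exterior. Let $K_\Omega$ and $F$ be the restrictions of $K$ and $\beta A^*$ to the spectral subspace of $K$ corresponding to $\Omega$. Then $FK_\Omega-YF\in\bS_2$, and integration over the circle gives
$$
F=\frac1{2\pi i}\oint(Y-z)^{-1}(FK_\Omega-YF)(K_\Omega-z)^{-1}dz\in\bS_2 .
$$
This proves the first inclusion in \eqref{eq:loc}. The second follows in the same way from $\beta B^*T=\beta G^0SB^*\equiv Y\beta B^*$.

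Now let $J_f=f(K)Jf(T)$. By \eqref{eq:J}, $KJ_f-J_fT=f(K)ASDSB^*f(T)$. Substitute
$$
D=(1-\beta)D(1-\beta)+\beta D+(1-\beta)D\beta .
$$
The first term is trace class by $(*)$, because $Z$ is smooth. By \eqref{eq:loc}, each of the other two produces a product of two Hilbert--Schmidt operators. Thus $KJ_f-J_fT\in\bS_1$, and both $W(K,T;J_f)$ and $W(T,K;J_f^*)$ exist.

Since $KJ-JT$ is compact, so is $f(K)J-Jf(T)$, by polynomial approximation. Hence \eqref{eq:J} shows that $J_f^*J_f-T^2f(T)^4$ and $J_fJ_f^*-K^2f(K)^4$ are compact. Applying Lemma~\ref{lma.wave} twice, we get $m_K=m_T$ a.e. on $\Omega$.
\end{proof}

The next two lemmas are needed only for symbols that do not tend to zero.

\begin{lemma}\label{lma.tr}
Assume \eqref{eq:main} and \eqref{eq:strong}. Then $D\theta\in\bS_1$ for every bounded compactly supported function $\theta$.
\end{lemma}

\begin{proof}
It suffices to show that the kernel $\psi(t)Z(s-t)$ defines a trace class operator from $L^2(-R,R)$ to $L^2(\bbR)$ for each $R$. Let $t_0=t_0(R)$ be large. For $\abs t\geq t_0$ put $X=t^2$ and
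$$
\calN(t)=\{n\leq X:P^+(n)\leq y(X)\},
$$
and for $\abs t<t_0$ put $\calN(t)=\varnothing$. Write
$$
Z(s-t)=\sum_{n\in\calN(t)}n^{-1-i(s-t)}+\omega(t,s),\qquad\abs s\leq R .
$$
The functions $\omega$ and $\partial_s\omega$ are bounded. This is clear for $\abs t<t_0$. For $\abs t\geq t_0$ we have $y\leq\abs t/2\leq\abs{s-t}\leq2\abs t\leq X$, and
$$
\omega(t,s)=(Z-Z_X)(s-t)-\frac{1-X^{-i(s-t)}}{i(s-t)}+\sum_{n\leq X,\ P^+(n)>y}n^{-1-i(s-t)} .
$$
The first term and its $s$-derivative are bounded by \eqref{eq:tail}. The second term is explicit. For the third, use Lemma~\ref{lma.smooth}, together with partial summation for the derivative. By $(*)$, the kernel $\psi(t)\omega(t,s)$ gives a trace class operator.

What remains is a sum over $n$ of rank one operators. If $n\geq2$ and $n\in\calN(t)$, then $\log P^+(n)\leq Cw(t)$. By \eqref{eq:strong}, the norm of the $n$th operator is therefore at most
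$$
\frac{\sqrt{2R}}{n}\biggl(\int_{\{t:\,n\in\calN(t)\}}\abs{\varphi(t)}dt\biggr)^{1/2}\leq\frac{C}{n(\log P^+(n))^{\alpha/2}} .
$$
These bounds are summable, since $\alpha>2$ and
$$
\sum_{n\geq2}\frac1{n(\log P^+(n))^{\alpha/2}}=\sum_p\frac1{p(\log p)^{\alpha/2}}\prod_{q\leq p}\Bigl(1-\frac1q\Bigr)^{-1}\leq C\sum_p\frac1{p(\log p)^{\alpha/2-1}} .
$$
\end{proof}

\begin{lemma}\label{lma.in}
Assume \eqref{eq:main} and \eqref{eq:strong}. Then $m_T\leq m_K$ a.e. on $\bbR$.
\end{lemma}

\begin{proof}
By \eqref{eq:J} and Lemma~\ref{lma.wave}, it is enough to prove that $W(K,T;J)$ exists. Fix $\theta\in C_0^\infty(\bbR)$ with $0\leq\theta\leq1$ and $\theta(0)=1$. Put $\theta_R(t)=\theta(t/R)$ and $J_R=AS\theta_RB^*$. The commutator $[\Pi,\theta_R]$ is trace class, being a difference of two Hankel operators with smooth compactly supported symbols \cite[Chapter 6]{Pe}. By Lemma~\ref{lma.tr},
$$
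KJ_R-J_RT=AS\bigl(D\theta_R+\psi[\Pi,\theta_R]\psi\bigr)SB^*\in\bS_1 .
$$
So $W(K,T;J_R)$ exists. It remains to check that, for a dense set of vectors $\xi$,
\begin{equation}\label{eq:escape}
\lim_{R\to\infty}\sup_{\tau}\norm{(J-J_R)\xi_\tau}=0,\qquad\text{where }\xi_\tau=e^{-i\tau T}\xi .
\end{equation}

Let $\Theta_R=V\theta_RV^*$. Since $J-J_R=AS\psi(1-\theta_R)V^*$, we have
$$
\norm{(J-J_R)\xi_\tau}^2\leq C\jap{(I-\Theta_R)\xi_\tau,\xi_\tau}.
$$
We take $\xi$ whose spectral measure with respect to $T$ has bounded density; such vectors are dense. By Plancherel's theorem, $\int\abs{\jap{\xi_\tau,\xi'}}^2d\tau\leq C(\xi)\norm{\xi'}^2$ for all $\xi'$. Hence $\int\abs{\jap{Y\xi_\tau,\xi_\tau}}d\tau\leq C(\xi)\norm Y_1$ for all $Y\in\bS_1$. Differentiating $\jap{\Theta_R\xi_\tau,\xi_\tau}$ in $\tau$, we obtain
$$
\sup_\tau\,\jap{(I-\Theta_R)\xi_\tau,\xi_\tau}\leq\jap{(I-\Theta_R)\xi,\xi}+C(\xi)\norm{[T,\Theta_R]}_1 .
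$$
The first term on the right tends to zero as $R\to\infty$. For the second, observe that
$$
[T,\Theta_R]=V\bigl(\varphi[\Pi,\theta_R]+[\Pi,\theta_R]\varphi\bigr)V^* .
$$
As $\Pi$ commutes with dilations, $\norm{[T,\Theta_R]}_1\leq2\norm{\varphi(R\,\cdot)[\Pi,\theta]}_1$. The functions $\varphi(R\,\cdot)$ are uniformly bounded and tend to zero in $L^1$. So they tend to zero strongly as multiplication operators, and the last trace norm tends to zero. This proves \eqref{eq:escape}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.b}]
(i) The norm bound follows from Lemma~\ref{lma.hs}. If $\varphi\geq0$, then $\Ker K=\Ker A^*$. This kernel is trivial by \cite[Lemma 6.2]{P}, whose proof uses only that $A$ is bounded and $\varphi$ is not identically zero.

(ii) For bounded operators $Y_1$ and $Y_2$, the products $Y_1Y_2$ and $Y_2Y_1$ have the same Fredholm spectrum away from zero. Thus, away from zero, the essential spectra of $K$ and $T$ are those of $SG$ and $SG^0$. These agree because $D$ is compact. The spectrum of $T$ is a non-degenerate interval containing $0$, and essential spectra are closed. So $0$ belongs to both sets as well.

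(iii) If $\varphi$ tends to zero, then $\lambda_\pm=0$, and Lemma~\ref{lma.out} gives $m_K=m_T$ a.e. Under \eqref{eq:strong}, Lemma~\ref{lma.in} and \eqref{eq:infmult} give $m_K=m_T=\infty$ a.e. on $(\lambda_-,\lambda_+)$, and Lemma~\ref{lma.out} covers the rest of the line. Since $T$ is purely a.c., the assertion follows.
\end{proof}

\section{Proof of Theorem~\ref{thm.c}}

The construction uses the pigeonhole argument by which Bohr and Landau found large values of $\zeta$ near the line $\Re s=1$; see \cite[Chapter VIII]{Ti}.

For each $j\geq1$, choose $X_j$ with $\log\log X_j\geq4^jv(X_j)$. Let $N_j$ be the largest integer such that $7^{N_j}\leq X_j$. Then $N_j\geq5$ and
$$
\sigma_j:=\sum_{n\leq N_j}\frac1n\geq\log(N_j+1)\geq\frac12\log\log X_j .
$$
Divide the unit circle into six half-open arcs of length $\pi/3$. Sort the points $t\in(0,X_j)$ into $6^{N_j}$ classes according to the arcs that contain $n^{it}$, $n\leq N_j$. One class has measure at least $(7/6)^{N_j}\geq2$. Pick a point $t_j$ in it. This class is contained in the open set
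$$
\bigl\{t\in(0,X_j):\ \Re n^{i(t-t_j)}>\tfrac12\ \text{ for all }n\leq N_j\bigr\}.
$$
So there is a continuous function $\varphi_j$, compactly supported in this open set, with $0\leq\varphi_j\leq1$ and $\int\varphi_j=1$. Take $a_n=n^{-1/2-it_j}$ for $n\leq N_j$. Then $\norm a^2=\sigma_j$, and by \eqref{eq:fact},
$$
\jap{K_{N_j}(\varphi_j)a,a}=\frac1{2\pi}\int_\bbR\varphi_j(t)\biggl|\sum_{n\leq N_j}n^{-1+i(t-t_j)}\biggr|^2dt\geq\frac{\sigma_j^2}{8\pi}.
$$

Now put
$$
\varphi=\sum_{j\geq1}\frac{\varphi_j}{2^jv(X_j)} .
$$
The series converges uniformly, so $\varphi$ is continuous and tends to zero at infinity. Also $\int\varphi v\leq1$. Since all terms are non-negative,
$$
\norm{K_{N_j}(\varphi)}\geq\frac{\sigma_j}{8\pi\,2^jv(X_j)}\geq\frac{2^j}{16\pi}.
$$
The norms $\norm{K_N(\varphi)}$ are non-decreasing in $N$, and hence they tend to infinity.

For any $\varphi\geq0$ in $L^1\cap L^\infty$, Lemma~\ref{lma.lin} with $g(\lambda)=\lambda^2$ gives
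\begin{equation}\label{eq:square}
\Tr K_N^2-\Tr T_N^2=2\Tr(G_N^0D_N)+\norm{D_N}_2^2=\norm{D_N}_2^2+O(1).
\end{equation}
By \eqref{eq:AN}, $\norm{D_N}_2\geq\norm{K_N}-\norm\varphi_{L^\infty}$, which tends to infinity for our symbol. This completes the proof. \qed

\begin{remark*}
Some input on $\zeta$ is unavoidable in Theorem~\ref{thm.a}. Its validity for $g(\lambda)=\lambda^2$ and a given monotone weight $w\geq1$ forces
$$
\int_{X-1}^X\abs{\zeta(1+it)}^2dt=O(w(X)),\qquad X\to\infty .
$$
Otherwise, choose $X_j\geq3$ for which this integral exceeds $2^jw(X_j)$, and let
$$
\varphi=\chi_{[-1,1]}+\sum_j2^{-j}w(X_j)^{-1}\chi_{[X_j-1,X_j]} .
$$
This symbol satisfies \eqref{eq:main}, but $\iint\varphi(t)\varphi(s)\abs{Z(s-t)}^2ds\,dt=\infty$. By Fatou's lemma, the right hand side of \eqref{eq:square} then tends to infinity.
\end{remark*}

\end{document}
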